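\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\xX}{\mathbf{x}}
\newcommand{\yY}{\mathbf{y}}
\newcommand{\zZ}{\mathbf{z}}
\newcommand{\pP}{\mathbf{p}}
\newcommand{\nN}{\mathbf{n}}
\newcommand{\eE}{\mathbf{e}}
\newcommand{\dD}{\mathbf{d}}
\newcommand{\OO}{\mathbf{0}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Cyl}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[The entropy bound via smooth graphical flows]{The sharp entropy bound for closed hypersurfaces via smooth graphical flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
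Bernstein--Wang, for $2\leq n\leq 6$, and Zhu, in the remaining dimensions, proved that the closed hypersurfaces of least entropy in $\Real^{n+1}$ are exactly the round spheres. Their arguments pass through weak mean curvature flows and singular self-shrinkers. We give a short proof, valid for all $n\geq 2$, in which every hypersurface is smooth. It applies the maximum principle and Huisken's monotonicity formula to the flow of steep entire graphs in $\Real^{n+2}$.
\end{abstract}
\maketitle

\section{Introduction}\label{Intro}
For $\yY\in\Real^{n+1}$ and $\tau>0$, let
\begin{equation}
\Phi_{\yY,\tau}(\xX)=(4\pi\tau)^{-\frac n2}e^{-\frac{|\xX-\yY|^2}{4\tau}}.
\end{equation}
Hypersurfaces will always be non-empty, smooth and properly embedded. The \emph{Gaussian areas} and the Colding--Minicozzi \emph{entropy} \cite{CM} of a hypersurface $\Sigma\subset\Real^{n+1}$ are
\begin{equation}
\FF_{\yY,\tau}[\Sigma]=\int_\Sigma\Phi_{\yY,\tau}\qquad\text{and}\qquad\lambda[\Sigma]=\sup_{\yY,\tau}\FF_{\yY,\tau}[\Sigma].
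\end{equation}
Write $\Sph^n=\{|\xX|^2=2n\}\subset\Real^{n+1}$. This paper gives a new proof of the following result.

\begin{thm}\label{MainThm}
Let $n\geq 2$. Every closed hypersurface $\Sigma\subset\Real^{n+1}$ satisfies $\lambda[\Sigma]\geq\lambda[\Sph^n]>1$. Moreover, $\lambda[\Sigma]=\lambda[\Sph^n]$ exactly when $\Sigma=\rho\Sph^n+\yY$ with $\rho>0$ and $\yY\in\Real^{n+1}$.
\end{thm}

Colding--Ilmanen--Minicozzi--White \cite{CIMW} proved this when $\Sigma$ is a self-shrinker, and Hershkovits--White \cite{HW} later refined their result. For general $\Sigma$ and $2\leq n\leq 6$, it is the main theorem of Bernstein--Wang \cite{BW}. They follow a Brakke flow, matched with the level-set flow, until it disappears. They then use the regularity theorems of Allard and Brakke, an induction on dimension, and a classification of entropy-stable singular self-shrinkers. Zhu \cite{Zhu} removed the restriction on $n$ by extending that classification. For surfaces in $\Real^3$, under a restriction on the genus, there is also a min-max proof by Ketover--Zhou \cite{KZ}.

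The proof below needs no weak flows, varifolds or $\epsilon$-regularity theorems. The inequality also needs no classification theorem for self-shrinkers. We take a bump function $u$ whose level sets are parallel to $\Sigma$, and let the graph of $Lu$ move by mean curvature, for $L$ large. The graph stays smooth, and at middle heights its Gaussian areas exceed $\lambda[\Sigma]$ by as little as we like. Its top must come down in bounded time, so at some moment the mean curvature there is of order $L$. This saturates, up to a constant, a general curvature bound for the flow (Section \ref{GraphSec}).

The main step, Proposition \ref{WeightProp}, turns this fact into a bounded subsolution $W$ of the heat equation. It is supported where the curvature is large, and $(\Delta-\partial_t)W$ controls the derivative of the second fundamental form $A$. We use $W$ as a weight in the monotonicity formula. The total dissipation is bounded, while the number of available scales is not. Hence, at some scale, $A$ is nearly parallel and the self-shrinker equation nearly holds, in an integral sense. The geodesics from a typical point then trace out a cylinder $\Sph^k\times\Real^{n+1-k}$ with $1\leq k\leq n$ (Proposition \ref{CylProp}). We show only that each point of the cylinder is a limit of points of the rescaled graphs, but this suffices to bound the entropy (Section \ref{FinalSec}).

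\begin{rem}
Several ingredients are borrowed. Steep graphs were used to approximate the level-set flow by Evans--Spruck \cite{ES}, and smooth graphs stand in for a weak flow in the work of S\'aez--Schn\"urer \cite{SS}. Comparing $|A|$ with the vertical component of the normal is due to Ecker--Huisken \cite{EH}. Lemma \ref{TwoPointLem} is a form of Andrews' non-collapsing estimate \cite{Andrews,ALM}, with the gradient term found by Brendle \cite{Brendle}. Lemma \ref{RatioLem} is modeled on Huisken's use of $|A|^2/H^2$ in \cite{Huisken}. The averaging over geodesics is in the spirit of the segment inequality of Cheeger--Colding \cite{CC}. Chodosh--Choi--Mantoulidis--Schulze \cite{CCMS} also obtain cylinders from a foliation by nearby initial hypersurfaces, by a different argument that uses Brakke flows. The equality case follows Colding--Minicozzi \cite{CM}. What appears to be new is the subsolution $W$ and the way the entropy bound is extracted from it. We do not address the further results of \cite{BW} on rough boundaries and on singular or non-compact self-shrinkers.
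\end{rem}

\section{Notation and Standard Facts}\label{NotationSec}
We use $\Phi_{\yY,\tau}$, $\FF_{\yY,\tau}$ and $\lambda$ in every dimension, with $n$ replaced by the dimension of the hypersurface. We abbreviate $\Phi=\Phi_{\OO,1}$, $\FF=\FF_{\OO,1}$ and $\lambda_k=\lambda[\Sph^k]$. By \cite[Lemma 7.10]{CM} and Stone's computation \cite{Stone},
\begin{equation}\label{StoneEqn}
\lambda_k=\FF[\Sph^k]=\FF[\Sph^k\times\Real^l]\qquad\text{and}\qquad\lambda_1>\lambda_2>\cdots>1.
\end{equation}
A closed hypersurface $\Sigma$ is bounded and is nearly flat at small scales, so
\begin{equation}\label{SmallScaleEqn}
\lim_{\tau\to0}\,\sup_{\yY}\FF_{\yY,\tau}[\Sigma]=1\qquad\text{and}\qquad\lim_{|\yY|+\tau\to\infty}\FF_{\yY,\tau}[\Sigma]=0.
\end{equation}
Both limits are uniform over compact smooth families. The first also holds for $\Sigma\times\Real^l$.

Given a unit normal $\nN$, let $A=\nabla\nN$ be the shape operator and $H=\tr A$. Along a mean curvature flow $\partial_t\xX=-H\nN$ of $m$-dimensional hypersurfaces $M_t$, set $\Box=\partial_t-\Delta$. The usual evolution equations \cite{Huisken84} are
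\begin{equation}\label{EvolEqn}
\begin{gathered}
\Box\xX=0,\qquad\Box(|\xX|^2+2mt)=0,\qquad\Box\nN=|A|^2\nN,\\
\Box A=|A|^2A,\qquad\Box H=|A|^2H,\qquad\Box|A|^2=2|A|^4-2|\nabla A|^2.
\end{gathered}
\end{equation}

Our flows are either closed or are entire graphs with bounded derivatives. For such flows, the monotonicity formula \cite{Huisken}, in the weighted form of \cite[Section 1]{EH}, states that for $t<s$
\begin{equation}\label{MonoEqn}
\frac{d}{dt}\int_{M_t}W\,\Phi_{\yY,s-t}=\int_{M_t}\left(\Box W-W\Big|H-\frac{(\xX-\yY)\cdot\nN}{2(s-t)}\Big|^2\right)\Phi_{\yY,s-t}.
\end{equation}
Here $W$ is either constant or a compactly supported $C^2$ function. If $\yY\in M_s$, the integral on the left tends to $W(\yY,s)$ as $t\uparrow s$. Taking $W=1$ gives, for $t<s$,
\begin{equation}\label{MonoCorEqn}
\FF_{\yY,\tau}[M_s]\leq\FF_{\yY,\tau+s-t}[M_t]\ \text{ for all }\yY,\tau,\qquad\FF_{\yY,s-t}[M_t]\geq1\ \text{ for }\yY\in M_s.
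\end{equation}

Finally, the graph of a function in $C^\infty_c(\Real^m)$ evolves for all time through graphs of smooth functions $w(\cdot,t)$ with bounded derivatives of every order \cite[Sections 3 and 4]{EH}. Comparison with large spheres shows that $w\to0$ as $|x|\to\infty$, uniformly on bounded time intervals. By interpolation, so do its derivatives.

\section{Mean Curvature Flow of Steep Graphs}\label{GraphSec}
In this section and the next two, we fix a connected closed hypersurface $\Sigma\subset\Real^{n+1}$ and a number $\Lambda>\lambda[\Sigma]$. Set $m=n+1$. The \emph{height} of a point of $\Real^{m+1}=\Real^m\times\Real$ is its last coordinate, and $\eE$ is the upward unit vector.

\subsection{Gaussian areas}
If $\phi$ is a $\theta$-bi-Lipschitz diffeomorphism of $\Real^{n+1}$, a change of variables gives $\FF_{\phi(\yY),\tau}[\phi(\Sigma)]\leq\theta^{2n}\FF_{\yY,\theta^2\tau}[\Sigma]$. Thus all parallel hypersurfaces close enough to $\Sigma$ have entropy at most $\Lambda$. As $\Sigma$ bounds a compact region, we may compose the signed distance to $\Sigma$ with a monotone cutoff to obtain $u\in C^\infty_c(\Real^m)$ with range $[0,1]$ and the following property. Every $\sigma\in(0,1)$ is a regular value, and the level sets $\Sigma_\sigma=\{u=\sigma\}$ have uniformly bounded area and entropy at most $\Lambda$. Using the area bound, fix $T$ so large that
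\begin{equation}\label{TEqn}
\FF_{y,T}[\Sigma_\sigma]\leq\tfrac12\qquad\text{for all }y\in\Real^m,\ \sigma\in(0,1).
\end{equation}
For $L\geq1$, let $M^L_t$, $0\leq t\leq T$, be the mean curvature flow starting from the graph of $Lu$. We write $M^L_t$ as the graph of $w(\cdot,t)$ and take $\nN$ to point upward.

\begin{lem}\label{AreaLem}
These flows have the following properties.
\begin{enumerate}
\item $\lambda[M^L_t]\leq\Lambda+1$.
\item $\FF_{\yY,\tau}[M^L_t]\leq\Lambda+o(1)$ as $L\to\infty$, uniformly for $\yY$ of height in $[L/4,3L/4]$ and for $t+\tau$ in a compact subset of $(0,\infty)$.
\item If $L$ is large, then $w(\cdot,T)<L/3$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\yY=(y,z)$. The area element of $M^L_0$ is at most $1+L|Du|$, so the coarea formula gives
\begin{equation}\label{CoareaEqn}
\FF_{\yY,\tau}[M^L_0]\leq E+\int_0^1\frac{Le^{-\frac{(L\sigma-z)^2}{4\tau}}}{\sqrt{4\pi\tau}}\,\FF_{y,\tau}[\Sigma_\sigma]\,d\sigma\leq E+\sup_{0<\sigma<1}\FF_{y,\tau}[\Sigma_\sigma],
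\end{equation}
where
\[
E=(4\pi\tau)^{-\frac m2}\int_{\Real^m}e^{-\frac{|x-y|^2+(Lu(x)-z)^2}{4\tau}}\,dx\leq1.
\]
If $z/L\in[1/4,3/4]$ and $L$ is large, the set $\{|Lu-z|\leq\sqrt L\}$ has volume $O(L^{-1/2})$. Hence $E\leq O(\tau^{-m/2}L^{-1/2})+e^{-L/4\tau}$. Now (1) and (2) follow from \eqref{MonoCorEqn}.

If $M^L_T$ contained a point $\yY$ of height $L/3$, then \eqref{MonoCorEqn}, \eqref{TEqn} and \eqref{CoareaEqn} would give $1\leq\FF_{\yY,T}[M^L_0]\leq\frac12+o(1)$. As $w\to0$ at infinity, (3) follows.
\end{proof}

\subsection{Curvature}
For $\xX\in M^L_t$, let
\begin{equation}\label{MuEqn}
\mu(\xX,t)=\sup_{\yY\in M^L_t\setminus\{\xX\}}\frac{2|(\xX-\yY)\cdot\nN(\xX)|}{|\xX-\yY|^2}.
\end{equation}
Letting $\yY\to\xX$ shows that all principal curvatures lie in $[-\mu,\mu]$. The next lemma is proved in Appendix \ref{TwoPointSec} by the maximum principle.

\begin{lem}\label{TwoPointLem}
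Let $q>0$ be a smooth function on the flow $M^L_t$ such that $\log q$ is bounded and $\Box\log q=|A|^2$. If $\mu\leq q$ at $t=0$, then $\mu\leq q$ for all $t\in[0,T]$.
\end{lem}

Let $K=\sup|D^2u|$ and $J=3mKL\,\nN\cdot\eE$. Then $J>0$ and $\Box J=|A|^2J$. Define $Q>0$ by taking $\log Q$ to be the bounded solution of the linear problem
\begin{equation}\label{QEqn}
\Box\log Q=|A|^2,\qquad Q=J\ \text{ at }t=0.
\end{equation}
For fixed $L$, the operator $\Box$ is uniformly parabolic with bounded smooth coefficients in graphical coordinates. So $Q$ exists and is smooth, and the maximum principle applies to bounded functions. Since $\Box\log(J/Q)=|\nabla\log J|^2\geq0$, we have $Q\leq J$. At $t=0$, Taylor's theorem gives $\mu\leq KL\,\nN\cdot\eE=Q/(3m)$. By Lemma \ref{TwoPointLem}, $\mu\leq Q/(3m)$ at all times. Therefore
\begin{equation}\label{CurvEqn}
3\max\{|A|,|H|\}\leq Q\leq J.
\end{equation}
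At the top of the graph, this bound is sometimes sharp up to a constant.

\begin{lem}\label{TipLem}
There is a $c_0>0$ such that, for all large $L$, there are $t_L\in[c_0,T]$ and $\pP_L\in M^L_{t_L}$, of height in $[L/3,2L/3]$, at which $J=3mKL$ and $H\geq c_0J$.
\end{lem}
\begin{proof}
By \eqref{CurvEqn}, $|\partial_tw|=|H|/(\nN\cdot\eE)\leq mKL$. So $\bar w(t)=\sup w(\cdot,t)$ is $mKL$-Lipschitz. It starts at $L$ and, by Lemma \ref{AreaLem}(3), crosses $[L/3,2L/3]$ by time $T$. Hence there is a time $t_L$ at which $\bar w$ is differentiable, $\bar w\in[L/3,2L/3]$ and $\bar w'\leq-L/(3T)$. The Lipschitz bound forces $t_L\geq1/(3mK)$. At a highest point $\pP_L$ of $M^L_{t_L}$ we have $\nN=\eE$ and $H=-\partial_tw=-\bar w'(t_L)\geq L/(3T)$.
\end{proof}

\section{A Subsolution Supported at High Curvature}\label{WeightSec}
The evolution equation of a ratio such as $|A|^2/H^2$ contains a drift term, which makes the ratio unsuitable as a weight in \eqref{MonoEqn}. Adding $Q^2$ to the numerator absorbs the drift.

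\begin{lem}\label{RatioLem}
If $\Box V=|A|^2V$, then on the set where $V>0$,
\[
\Box\,\frac{Q^2+|A|^2}{V^2}\leq-\frac{|\nabla Q|^2+\frac12|\nabla A|^2}{V^2}.
\]
\end{lem}
\begin{proof}
Let $P=Q^2+|A|^2$, $\Gamma=|\nabla Q|^2+\frac12|\nabla A|^2$ and $\xi=\nabla\log V$. By \eqref{EvolEqn} and \eqref{QEqn}, $\Box P=2|A|^2P-4\Gamma$. Therefore
\[
V^2\,\Box(PV^{-2})=-4\Gamma+4\nabla P\cdot\xi-6P|\xi|^2\leq-4\Gamma+\frac{2|\nabla P|^2}{3P}.
\]
By the Cauchy--Schwarz inequality and \eqref{CurvEqn}, $|\nabla P|^2\leq4(Q^2+2|A|^2)\Gamma\leq\frac{22}{5}P\Gamma$. So the last term is at most $3\Gamma$.
\end{proof}

We will choose $V$ so that this ratio is large only where $H$ is comparable to $J$, and then truncate.

\begin{prop}\label{WeightProp}
There are constants $\delta,C>0$, sequences $L_i\to\infty$ and $\tau_i\to0^+$, times $s_i\in[3\delta,T]$, and points $\yY_i\in M^{L_i}_{s_i}$ of height in $[L_i/3-1,2L_i/3+1]$, such that the following holds. For $-\delta\leq t\leq0$, each translated flow
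\[
\tilde M^i_t=M^{L_i}_{s_i+t}-\yY_i
\]
carries a compactly supported $C^2$ function $W$ satisfying:
\begin{enumerate}
\item $0\leq W\leq C$ and $W(\OO,0)\geq1$;
\item $C^{-1}(\tau_i-t)^{-1/2}\leq|A|\leq CH$ where $W>0$;
\item $|\nabla W|^2+W^2|A|^{-2}|\nabla A|^2\leq-C\,\Box W$ where $W>0$.
\end{enumerate}
Where $W=0$, both $\nabla W$ and $\Box W$ vanish.
\end{prop}
\begin{proof}
\emph{Step 1: the base points.} We nearly maximize $H/J$ among points near $(\pP_L,t_L)$ at which $J$ is large. For $j\in\mathbb N$, let $U^L_j$ be the set of points $(\xX,t)$ of the flow $M^L_t$ with $|\xX-\pP_L|+|t-t_L|\leq1/j$ and $J\geq j$. Let
\[
\beta_j=\limsup_{L\to\infty}\ \sup_{U^L_j}\frac HJ.
\]
This sequence is non-increasing. By Lemma \ref{TipLem} and \eqref{CurvEqn}, its limit $\beta$ lies in $[c_0,1/3]$. Choose $L_i\geq i$ and $(\yY_i,s_i)\in U^{L_i}_i$ at which $|H/J-\beta_i|<1/i$, and translate this point to $(\OO,0)$. There $J\to\infty$ and $H/J\to\beta$. As $Q\geq3H$,
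\[
\tau_i:=Q(\OO,0)^{-2}\to0.
\]

Fix $j\geq1/c_0$ with $\beta_j<\beta+\beta^2/2$, and set $r=1/(3j)$. Let $\delta\in(0,r/2]$ be a constant to be chosen. We discard finitely many $i$ whenever necessary. Then $s_i\geq2r\geq3\delta$, and the compact subset
\[
U=\{|\xX|\leq r,\ -\delta\leq t\leq0,\ J\geq j\}
\]
of the flow $\tilde M^i_t$ lies in the translate of $U^{L_i}_j$. So $H\leq(\beta+\beta^2/2)J$ on $U$.

\emph{Step 2: the function $W$.} On $U$ define
\[
V=(\beta+\beta^2)J-H,\qquad G=\frac{Q^2+|A|^2}{V^2},\qquad\zeta=\log\big(Q\sqrt{\tau_i-t}\,\big).
\]
Then $\Box V=|A|^2V$. By Step 1 and \eqref{CurvEqn},
\begin{equation}\label{VEqn}
\tfrac12\beta^2J\leq V\leq J\qquad\text{and}\qquad G\leq2Q^2/V^2\leq b:=8\beta^{-4}.
\end{equation}
Fix a smooth, non-increasing, unbounded function $\chi:\Real\to[0,\infty)$ with $\chi''\leq1$ and with $\chi=0$ on $[0,\infty)$. Set
\[
f=G-8\beta^{-2}-\chi(\zeta)-br^{-2}\big(|\xX|^2+2m(t+\delta)\big),\qquad W=\max\{f,0\}^3.
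\]
The three subtracted terms are non-negative, so $f\leq b$, and each of them restricts the set $\{f\geq0\}$. On this set:
\begin{itemize}
\item $G\geq8\beta^{-2}$. By \eqref{VEqn}, $V\leq\beta Q/2\leq\beta J/2$, and so $H\geq\beta J/2$. Thus $H$, $|A|$, $Q$, $J$ and $V$ are all comparable, with constants depending only on $m$ and $\beta$.
\item $\chi(\zeta)\leq b$. Hence $Q\geq c(\tau_i-t)^{-1/2}$, where $c>0$ depends only on $\chi$ and $b$.
\item $|\xX|<r$.
\end{itemize}
The first two items give (2). Now choose $\delta$ so small that $c(2\delta)^{-1/2}>j$ and $2mb\delta\leq r^2$. Once $\tau_i\leq\delta$, the compact set $\{f\geq0\}$ lies in $\{|\xX|<r,\ J>j\}$. So $W$ extends by zero to a $C^2$ function on the flow for $-\delta\leq t\leq0$, and its first and second derivatives vanish where $W=0$. At $(\OO,0)$ we have $\zeta=0$ and $G\geq9H^2/V^2\to9\beta^{-2}$. Hence $\liminf_if(\OO,0)\geq\beta^{-2}-1\geq8$, which proves (1).

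\emph{Step 3: the differential inequality.} Where $\zeta\leq0$, \eqref{QEqn} and \eqref{CurvEqn} give
\[
\Box\zeta=|A|^2-\frac1{2(\tau_i-t)}\leq\Big(\frac19-\frac12\Big)\frac1{\tau_i-t}<0.
\]
So $-\Box\chi(\zeta)=-\chi'\,\Box\zeta+\chi''|\nabla\zeta|^2\leq|\nabla Q|^2/Q^2$ throughout $U$. The last term of $f$ is annihilated by $\Box$. On $\{f>0\}$ we have $V\leq Q$, so Lemma \ref{RatioLem} gives $\Box f\leq-|\nabla A|^2/(2V^2)$. Consequently, on this set,
\[
-\Box W=-3f^2\,\Box f+6f|\nabla f|^2\geq\frac{3f^2|\nabla A|^2}{2V^2}+6f|\nabla f|^2.
\]
As $f\leq b$ and $V$ is comparable to $|A|$, this proves (3).
\end{proof}

\section{Cylindrical Limits}\label{CylSec}
We first select a scale at which the dissipation in the monotonicity formula is small.

\begin{lem}\label{ScaleLem}
For large $i$ there are $t_i\in[-\delta,-\tau_i]$ with the following property. Let $N^i=|t_i|^{-1/2}\tilde M^i_{t_i}$, regard $W$ as a function on $N^i$, and define $\Err\geq0$ on $N^i$ by
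\[
\Err^2=|\nabla W|^2+W^2\frac{|\nabla A|^2}{|A|^2}+W^2\Big|H-\frac{\xX\cdot\nN}2\Big|^2,
\]
with $\Err=0$ where $W=0$. Then
\begin{equation}\label{SliceEqn}
\int_{N^i}W\Phi\geq1,\qquad\int_{N^i}\Err^2\Phi\to0,\qquad\frac1{2C}\leq|A|\leq CH\ \text{ where }W>0.
\end{equation}
\end{lem}
\begin{proof}
For $-\delta\leq t<0$, let $I(t)=\int_{\tilde M^i_t}W\Phi_{\OO,-t}$. Let $e(t)$ be the integral of $\Err^2\Phi$ over $|t|^{-1/2}\tilde M^i_t$, with $\Err$ defined by the same formula. By \eqref{MonoEqn}, Proposition \ref{WeightProp} and scaling,
\[
I'(t)\leq-\frac{e(t)}{C|t|}.
\]
Moreover, $I(t)\to W(\OO,0)\geq1$ as $t\uparrow0$, and $I\leq C(\Lambda+1)$ by Lemma \ref{AreaLem}(1). So $I\geq1$, and integrating over $[-\delta,-\tau_i]$ yields a $t_i$ in this interval with
\[
e(t_i)\leq\frac{C^2(\Lambda+1)}{\log(\delta/\tau_i)}\to0.
\]
The curvature bounds follow from Proposition \ref{WeightProp}(2), since $\tau_i-t_i\leq2|t_i|$.
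\end{proof}

The $N^i$ need not have uniformly bounded curvature. We avoid this issue by taking limits of individual geodesics, which solve linear ordinary differential equations.

\begin{prop}\label{CylProp}
After passing to a subsequence, there is a hypersurface $\Cyl\subset\Real^{m+1}$, congruent to $\Sph^k\times\Real^{m-k}$ for some $1\leq k\leq n$, such that $\dist(\xX,N^i)\to0$ for every $\xX\in\Cyl$.
\end{prop}
\begin{proof}
\emph{Step 1: good geodesics.} Let $B_R$ be the ball of radius $R$ about $\OO$. We have $\lambda[N^i]\leq\Lambda+1$, and $\Phi\leq2^{m/2}e^{-R^2/8}\Phi_{\OO,2}$ outside $B_R$. So we may fix $R$ large and $\eta>0$ small such that $N^i\setminus B_R$ and $\{W<\eta\}$ each contribute at most $1/4$ to $\int_{N^i}W\Phi$. The sets $S_i=N^i\cap B_R\cap\{W\geq\eta\}$ then have area bounded below by a positive constant.

For a unit tangent vector $v$ of $N^i$, let $\gamma_v$ be the geodesic with initial velocity $v$. As $N^i$ is complete and the geodesic flow preserves the Liouville measure, for each fixed $\ell$
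\[
\int_{S_i}\int_{|v|=1}\int_0^\ell\Err(\gamma_v(s))\,ds\,dv\,d\xX\leq\ell\int_{N^i\cap B_{R+\ell}}\Err.
\]
Here $dv$ is the uniform probability measure on the unit sphere of $T_\xX N^i$. The right side tends to zero by \eqref{SliceEqn}, the entropy bound and the Cauchy--Schwarz inequality. It still does so if $\ell=\ell_i\to\infty$ slowly enough. Hence there are $\xX_i\in S_i$ at which the inner double integral, with $\ell=\ell_i$, tends to zero. Identify $T_{\xX_i}N^i$ with $\Real^m$ by an orthonormal frame, and write $\gamma^i_v$ for the geodesics from $\xX_i$. After passing to a subsequence,
\begin{equation}\label{GoodEqn}
\int_0^{\ell_i}\Err(\gamma^i_v(s))\,ds\to0
\end{equation}
for almost every unit vector $v\in\Real^m$. Call such a $v$ \emph{good}.

Let $v$ be good. Since $W(\xX_i)\geq\eta$ and $|\nabla W|\leq\Err$, we have $W\geq\eta/2$ on $\gamma^i_v([0,\ell_i])$ for large $i$. So, along $\gamma^i_v$,
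\begin{equation}\label{AlongEqn}
\int_0^{\ell_i}\frac{|\nabla A|}{|A|}\,ds\to0\qquad\text{and}\qquad\int_0^{\ell_i}\Big|H-\frac{\xX\cdot\nN}2\Big|\,ds\to0.
\end{equation}
By the first limit, $|A|/|A(\xX_i)|\to1$ uniformly on $[0,\ell_i]$. By the second, $H\leq R+1$ at some $s\in[0,1]$, and there $|A|\leq C(R+1)$. Thus $|A(\xX_i)|$ is bounded. Pass to a subsequence along which $\xX_i$, the chosen frames, $\nN(\xX_i)$ and the matrices of $A(\xX_i)$ converge. Let $a$ be the limiting symmetric matrix. By \eqref{SliceEqn}, $\tr a>0$.

\emph{Step 2: their limits.} For good $v$, transport the frame parallel along $\gamma=\gamma^i_v$ to obtain $E_1,\dots,E_m$, and let $a_i(s)$ be the matrix of $A$ in this frame. Then
\begin{equation}\label{ODEEqn}
\gamma'=\sum_\alpha v_\alpha E_\alpha,\qquad E_\alpha'=-(a_iv)_\alpha\,\nN,\qquad\nN'=\sum_\alpha(a_iv)_\alpha E_\alpha.
\end{equation}
By \eqref{AlongEqn} and the bound on $|A|$, $a_i\to a$ uniformly on $[0,\ell_i]$. So $(\gamma,E_\alpha,\nN)$ converges, locally uniformly on $[0,\infty)$, to the solution of \eqref{ODEEqn} with $a$ in place of $a_i$ and with the limiting initial data. By \eqref{AlongEqn}, this solution satisfies $\gamma\cdot\nN\equiv2\tr a$. Differentiating twice gives
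\[
0=\gamma'\cdot\nN'+\gamma\cdot\nN''=av\cdot v-2(\tr a)|av|^2.
\]
Good vectors are dense, so $a=2(\tr a)a^2$. Thus every non-zero eigenvalue of $a$ equals $1/(2\tr a)$. If $k\geq1$ is their number, their common value is $1/\sqrt{2k}$.

Let $\Cyl$ be the copy of $\Sph^k\times\Real^{m-k}$ that passes through $\lim\xX_i$ and has there the limiting normal and the shape operator $a$. Its shape operator is parallel, so its geodesics from this point solve the same constant-coefficient system with the same initial data. Hence, for good $v$, the $\gamma^i_v$ converge to geodesics of $\Cyl$, and the normals along them converge to the normal of $\Cyl$. These geodesics cover a dense subset of $\Cyl$. It follows that $\dist(\xX,N^i)\to0$ for all $\xX\in\Cyl$. It also follows that $\nN\cdot\eE\geq0$ on $\Cyl$, because the $N^i$ are graphs. So $\Cyl$ is not a sphere, and $k\leq m-1=n$.
\end{proof}

\section{Entropy Lower Bound}\label{FinalSec}
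Every point of a smooth flow has Gaussian density one. Integrating this fact over $\Cyl$ gives the inequality.

\begin{prop}\label{IneqProp}
Every closed hypersurface $\Sigma\subset\Real^{n+1}$ has $\lambda[\Sigma]\geq\lambda_n$.
\end{prop}
\begin{proof}
Passing to a component does not increase the entropy, so assume that $\Sigma$ is connected. Fix $\Lambda>\lambda[\Sigma]$, and let $N^i$, $\Cyl$ and $k$ be as in Section \ref{CylSec}. For $0<\tau<1$, let
\[
N^i_\tau=|t_i|^{-1/2}\tilde M^i_{(1+\tau)t_i},
\]
which flows to $N^i$ in time $\tau$. By \eqref{MonoCorEqn}, the function $\xX\mapsto\FF_{\xX,\tau}[N^i_\tau]$ is at least one on $N^i$. Its gradient is at most a constant, depending on $m$ and $\tau$, times $\FF_{\xX,2\tau}[N^i_\tau]\leq\Lambda+1$. So Proposition \ref{CylProp} gives
\[
\liminf_{i\to\infty}\FF_{\xX,\tau}[N^i_\tau]\geq1\qquad\text{for all }\xX\in\Cyl.
\]
Let $\pP$ be a point on the axis of $\Cyl$. Completing the square shows that
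\[
\Phi_{\pP,1}(\xX)\,\Phi_{\xX,\tau}(\yY)=\Phi_{\pP,1+\tau}(\yY)\,\Phi_{\frac{\yY+\tau\pP}{1+\tau},\frac\tau{1+\tau}}(\xX).
\]
Hence, by Fatou's lemma and Fubini's theorem,
\begin{align*}
\lambda_k=\int_\Cyl\Phi_{\pP,1}&\leq\liminf_{i\to\infty}\int_{N^i_\tau}\int_\Cyl\Phi_{\pP,1}(\xX)\,\Phi_{\xX,\tau}(\yY)\,d\xX\,d\yY\\
&\leq\sup_\zZ\FF_{\zZ,\frac\tau{1+\tau}}[\Cyl]\cdot\liminf_{i\to\infty}\FF_{\pP,1+\tau}[N^i_\tau].
\end{align*}
Undoing the rescaling and the translation,
\[
\FF_{\pP,1+\tau}[N^i_\tau]=\FF_{\yY_i+|t_i|^{1/2}\pP,\,(1+\tau)|t_i|}\big[M^{L_i}_{s_i-(1+\tau)|t_i|}\big].
\]
For large $i$ the center has height in $[L_i/4,3L_i/4]$, and the time and the scale add up to $s_i\in[3\delta,T]$. By Lemma \ref{AreaLem}(2), this Gaussian area is at most $\Lambda+o(1)$. Now let $\tau\to0$ and use \eqref{SmallScaleEqn} to obtain $\lambda_k\leq\Lambda$. Since $\lambda_n\leq\lambda_k$ by \eqref{StoneEqn} and $\Lambda>\lambda[\Sigma]$ was arbitrary, we are done.
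\end{proof}

The case of equality involves only smooth closed self-shrinkers, that is, solutions of $H=\frac12\xX\cdot\nN$. We give the argument of \cite{CM} in this simple setting. It uses two facts about a connected closed self-shrinker $\Sigma$ of dimension $n\geq2$.
\begin{enumerate}
\item[(a)] $\Sigma$ is a critical point of $\FF$. Along a variation with normal speed $g$, the second derivative of $\FF$ is $-\int_\Sigma g\,\mathcal Lg\,\Phi$, where $\mathcal L=\Delta-\frac12\xX\cdot\nabla+|A|^2+\frac12$ is self-adjoint for the weight $\Phi$. Moreover, $\mathcal LH=H$ and $\mathcal L\nN=\frac12\nN$ \cite[Sections 4 and 5]{CM}.
\item[(b)] If $H$ does not change sign, then $\Sigma=\Sph^n$ \cite[Theorem 4.1]{Huisken}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The entropy is invariant under translations and dilations. In view of Proposition \ref{IneqProp} and \eqref{StoneEqn}, it remains to show that $\lambda[\Sigma]=\lambda_n$ forces $\Sigma$ to be round. Every closed hypersurface has entropy at least $\lambda_n>1$, so by \eqref{SmallScaleEqn} its entropy is attained at some $(\yY,\tau)$. Applying this to one component of $\Sigma$ shows that there is no other component.

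Flow $\Sigma$ smoothly for a short time $t$ to a hypersurface $\Sigma'$, whose entropy is attained at $(\yY,\tau)$. Then
\[
\lambda_n\leq\FF_{\yY,\tau}[\Sigma']\leq\FF_{\yY,\tau+t}[\Sigma]\leq\lambda_n,
\]
so the right side of \eqref{MonoEqn}, with $W=1$, vanishes. Thus, after a translation and a dilation, $\Sigma$ is a self-shrinker with $\FF[\Sigma]=\lambda_n$.

Its entropy is attained only at $(\OO,1)$. Indeed, suppose it is attained at $(\yY,\tau)$. The flow $\sqrt{-t}\,\Sigma$, $-2\leq t\leq-1$, has constant entropy, so the same reasoning gives $H=(\xX-\yY)\cdot\nN/(2\tau)$ on $\Sigma$. Then the vector field $(\tau-1)\xX+\yY$ is tangent to $\Sigma$. Unless it is zero, it generates non-trivial dilations or translations, and these cannot preserve a closed hypersurface.

Suppose that $H$ changes sign. Then the largest eigenvalue of $\mathcal L$, which is simple and has a positive eigenfunction $\varphi$, exceeds one. Let $\Sigma^s$ be the normal graph of $s\varphi$ over $\Sigma$, and let $\Psi(s,\yY,\rho)=\FF[\rho\Sigma^s+\yY]$. By (a), $(0,\OO,1)$ is a critical point of $\Psi$. A non-zero direction $(\dot s,\dot\yY,\dot\rho)$ at this point corresponds to the normal speed
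\[
\dot s\,\varphi+\dot\yY\cdot\nN+2\dot\rho H.
\]
The three terms are not all zero, and they lie in eigenspaces of $\mathcal L$ with distinct positive eigenvalues. So the Hessian of $\Psi$ is negative definite, and $(0,\OO,1)$ is a strict local maximum, with value $\lambda_n$.

By Proposition \ref{IneqProp} and \eqref{SmallScaleEqn}, the maximum of $\Psi(s,\cdot,\cdot)$ is at least $\lambda_n$ and, for small $s$, is attained in a fixed compact set. By the uniqueness just shown, the maximum points tend to $(\OO,1)$ as $s\to0$. Hence $\lambda[\Sigma^s]<\lambda_n$ for small $s\neq0$, which contradicts Proposition \ref{IneqProp}. So $H$ does not change sign, and $\Sigma=\Sph^n$ by (b).
\end{proof}

\appendix
\section{Proof of Lemma \ref{TwoPointLem}}\label{TwoPointSec}
Case 1 below is the computation of \cite[Section 2]{Brendle}. Since our flows are neither compact nor mean convex, we give the whole argument. Replace $q$ by $e^{\epsilon(1+t)}q$ with $\epsilon>0$. Then $\mu<q$ at $t=0$, and
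\begin{equation}\label{StrictEqn}
\Box q-|A|^2q+\frac{|\nabla q|^2}q=\epsilon q>0.
\end{equation}
It suffices to show that $\mu<q$ persists.

By Taylor's theorem, the quotient in \eqref{MuEqn} extends continuously, with value $|Av\cdot v|$, as $\yY\to\xX$ in a unit direction $v$. It is bounded by $2/|\xX-\yY|$, and also by the maximum of $|D^2w|$ on the segment joining the projections of $\xX$ and $\yY$. So $\mu$ is continuous and tends to zero at spatial infinity, uniformly in $t$, whereas $\inf q>0$. If the claim fails, there is therefore a first time $t_0>0$ and a point $\xX_0$ at which $\mu=q$. For $t\leq t_0$ and either choice of normal, the principal curvatures satisfy $|\kappa_i|\leq q$, and
\[
Z(\xX,\yY,t)=\tfrac12q(\xX,t)|\xX-\yY|^2-(\xX-\yY)\cdot\nN(\xX,t)\geq0.
\]
Let $e_1,\dots,e_m$ be orthonormal principal directions at $(\xX_0,t_0)$, and write $q_i=\nabla_iq$. After reversing $\nN$ and relabeling if necessary, one of two cases occurs.

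\emph{Case 1: $Z(\xX_0,\yY_0,t_0)=0$ for some $\yY_0\neq\xX_0$.} Let $\dD=\xX-\yY$ and $\xi_i=-2\,\dD\cdot e_i/|\dD|^2$. At this zero the spatial derivatives of $Z$ vanish, which gives
\[
q_i=(q-\kappa_i)\xi_i\qquad\text{and}\qquad\nN(\xX_0)-q\dD\perp T_{\yY_0}M^L_{t_0}.
\]
Since $Z=0$, the vector $\nN(\xX_0)-q\dD$ is the reflection of $\nN(\xX_0)$ in $\dD^\perp$. So the reflected vectors $e_i+\xi_i\dD$ form an orthonormal basis of $T_{\yY_0}M^L_{t_0}$. Let $\partial_i$ denote differentiation as $\xX$ and $\yY$ move simultaneously along geodesics with velocities $e_i$ and $e_i+\xi_i\dD$. Let $\mathcal P=\partial_t-\sum_i\partial_i^2$. At the zero, $\mathcal PZ\leq0$, and by \eqref{EvolEqn}
\[
\mathcal P\dD=0,\quad\partial_i\dD=-\xi_i\dD,\quad\mathcal P\nN=|A|^2\nN,\quad\partial_i\nN=\kappa_ie_i,\quad\mathcal Pq=\Box q.
\]
The product rule and the relation $\dD\cdot\nN=\frac12q|\dD|^2$ now yield
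\begin{align*}
0\geq\frac{2\,\mathcal PZ}{|\dD|^2}&=\Box q-|A|^2q-2\sum_i(q-\kappa_i)\xi_i^2+4\sum_iq_i\xi_i\\
&=\Box q-|A|^2q+2\sum_i(q-\kappa_i)\xi_i^2.
\end{align*}
As $0\leq q-\kappa_i\leq2q$, we have $|\nabla q|^2\leq2q\sum_i(q-\kappa_i)\xi_i^2$. This contradicts \eqref{StrictEqn}.

\emph{Case 2: $\kappa_1=q$ at $(\xX_0,t_0)$.} The endomorphism $S=q\,\mathrm{Id}-A$ satisfies $0\leq S\leq2q$ for $t\leq t_0$, and $Se_1=0$. Hence $\nabla q=\nabla A_{11}$ at $(\xX_0,t_0)$. Along the geodesic $\gamma$ with $\gamma'(0)=e_1$, Taylor expansion gives
\[
0\leq Z(\xX_0,\gamma(s),t_0)=-\tfrac16s^3\,\nabla_1A_{11}+O(s^4),
\]
so $q_1=\nabla_1A_{11}=0$. The Codazzi equations then give $(\nabla_1S)e_1=-\nabla q$. Extend $e_1$ to a local vector field $X$ such that, at $(\xX_0,t_0)$, $\nabla_1X=\nabla q/(2q)$ and $\nabla_iX=0$ for $i>1$. The function $SX\cdot X$ is non-negative for $t\leq t_0$ and vanishes at $(\xX_0,t_0)$. Using $Se_1=0$, we find at this point that
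\begin{align*}
0\geq\Box(SX\cdot X)&=\Box q-|A|^2q-4(\nabla_1S)e_1\cdot\nabla_1X-2S\nabla_1X\cdot\nabla_1X\\
&\geq\Box q-|A|^2q+\frac{2|\nabla q|^2}q-\frac{|\nabla q|^2}q.
\end{align*}
This again contradicts \eqref{StrictEqn}. Letting $\epsilon\to0$ proves the lemma.\qed

\end{document}
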